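# A short proof of Zhan's theorem on the Koszul-dualizing bimodule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhan constructed an explicit rank 1 model of the bordered Floer bimodule $\widehat{CFAA}(\mathbb I_{\mathcal Z})$ and used it to prove combinatorially that $\widehat{CFDD}(\mathbb I_{\mathcal Z})$ is quasi-invertible. We give a short proof, for every pointed matched circle and with the same explicit model. In suitable coordinates, the differential of the Koszul complex counts empty rectangles in a triangle. The contracting homotopy is then found by comparing two integers.

## 1. Introduction

Let $\mathcal Z$ be a pointed matched circle, $A=\mathcal A(\mathcal Z)$ its strands algebra over $\mathbb F_2$, and $K=\widehat{CFDD}(\mathbb I_{\mathcal Z})$. Using $\mathcal A(-\mathcal Z)=A^{\mathrm{op}}$, we write all bimodules as left–right bimodules over $A$. Let $M$ be the standard large model of $\widehat{CFAA}(\mathbb I_{\mathcal Z})$, recalled in §2.

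**Theorem.** *Formulas (4) and (5) below define a rank 1 $A_\infty$-bimodule $N$ that is homotopy equivalent to $M$. The bimodules $K\boxtimes N$ and $N\boxtimes K$ have rank 1, and*

$$K\boxtimes N\simeq{}^A\mathbb I_A,\qquad N\boxtimes K\simeq{}_A\mathbb I^A .$$

*In particular, $K$, $N$ and both products are quasi-invertible.*

Our $N$ is exactly Zhan's bimodule (see §6), so this contains Theorems 1 and 2 of [Z1]. It also shows that $N$ itself is the quasi-inverse of $K$, a statement whose combinatorial proof was deferred in [Z1] to the sequel [Z2].

### Previous proofs

Lipshitz, Ozsváth and Thurston proved quasi-invertibility using holomorphic curves, and found the model $M$ [LOT15]. They computed $K$ in [LOT11, LOT14], and interpreted its quasi-invertibility as Koszul self-duality of $A$ in [LOT11, §8].

The simplest combinatorial proof I know is Zhan's [Z1]. He defines a homotopy on $M$ by ten rules and verifies it on twelve types of generators, using nearly fifty cancellation diagrams. For some cases he appeals to the computation of $H_*(A)$ in [LOT15, §4]. He then deduces quasi-invertibility from the noncommutative grading and a rigidity result for endomorphisms of $A$ [LOT15, Proposition 4.11].

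### What is new

The contribution is the proof.

* The three kinds of arrows in $M$ become one kind of rectangle, and the ten rules become one formula, $H=h+heh$.
* Only one block of the differential has to be computed. This takes four short cases (Lemma 3), which cover all multiplicities at once. Every other cancellation follows from $d^2=0$.
* Quasi-invertibility comes from evaluation and coevaluation maps. The homology of $A$, the noncommutative grading and the rigidity result are not needed.

The plan of contracting $M$ and the choice of the point $x$ in Lemma 2 are Zhan's. Descriptions of strand differentials by rectangles appear in the work of Auroux [A] and Zarev [Za] (see also [LOT11, §4]), and of Petkova and Vértesi [PV]. The principle behind §5, that an acyclic Koszul complex gives a duality, is standard; compare [LV, Chapter 2] and [OS, §2.9]. We prove the version we need.

Besides the definitions of $A$, $K$ and $M$ and the bimodule formalism of [LOT15, §2], the proof uses only the homological perturbation lemma, stated in §5.

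## 2. Definitions

**The matching.** Cut the circle at its basepoint and number the marked points $1,\dots,n$. Write $\bar s$ for the point matched with $s$. Segment $j$ runs from $j$ to $j+1$, and segments $0$ and $n$ are the two halves of the basepoint arc. Surgery on the matched pairs yields a single circle. Equivalently:

> **(C)** The walk $j\mapsto \bar j-1$, started at $n$ and stopped at $0$, visits every segment.

**The algebra.** A *diagram* is a set of strands $s\to v$, with $s\le v$, whose starting points lie in distinct matched pairs and whose ending points lie in distinct matched pairs. A strand is *horizontal* if $s=v$ and *moving* otherwise. A *slide* replaces $s\to s$ by $\bar s\to\bar s$. The algebra $A$ has one basis element for each slide class, namely the sum of the diagrams in that class.

The product concatenates diagrams. It is zero if the endpoints disagree or if two strands cross twice. The differential is the sum of all resolutions of one crossing that create no double crossing. Explicitly, for $s<s'\le k<l$ it replaces $s\to l,\ s'\to k$ by $s\to k,\ s'\to l$, provided no strand $u\to v$ has $s<u<s'$ and $k<v<l$.

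The basis elements with no moving strands are idempotents $\iota_I$, indexed by sets $I$ of matched pairs. They span the ground ring $\mathbf k$. The other basis elements span a nilpotent differential ideal $A_+$. For a chord $\xi=(s,s')$ with $s<s'$, let $a_\xi$ be the sum of the basis elements whose only moving strand is $s\to s'$.

**The bimodule $K$.** This type $DD$ bimodule [LOT14] has generators $\kappa_I=\iota_I\kappa_I\iota_{I^c}$. With $\kappa=\sum_I\kappa_I$ and tensor products over $\mathbf k$, its structure map is

$$\delta^1\kappa=\sum_\xi a_\xi\otimes\kappa\otimes a_\xi .$$

**The bimodule $M$.** Let $A^\vee$ be the linear dual of $A$, with $(b\varphi c)(z)=\varphi(czb)$ and $(d\varphi)(z)=\varphi(dz)$. Let $K^\vee$ be the dual of $K$. The differential bimodule $M=A^\vee\boxtimes K^\vee\boxtimes A$ is

$$M=\bigoplus_I A^\vee\iota_{I^c}\otimes_{\mathbb F_2}\iota_IA,\qquad b(\varphi\otimes a)c=b\varphi\otimes ac,$$

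with differential

$$d(\varphi\otimes a)=\varphi\otimes da+d\varphi\otimes a+\sum_\xi\varphi a_\xi\otimes a_\xi a. \tag{1}$$

By [LOT15, Proposition 9.2], $M\simeq\widehat{CFAA}(\mathbb I_{\mathcal Z})$. As in [Z1], this identification explains the name and is not needed in the proof.

A basis of $M$ consists of the *generators* $[a_1,a_2]=a_1^\vee\otimes a_2$, where $a_1,a_2$ are basis elements of $A$ with complementary left idempotents. We call the strands of $a_1$ *left* strands and those of $a_2$ *right* strands.

## 3. The differential counts rectangles

Put $v^*=2n+1-v$. Record a right strand $s\to v$ as a dot $(s,v)$, and a left strand $s\to v$ as a dot $(s,v^*)$. The dot $(s,t)$ lies in *row* $s$ and *column* $t$. All dots lie in the triangle

$$\{(s,t): 1\le s\le n,\ s\le t\le s^*\}.$$

The horizontal dots are those on the two sides $t=s$ and $t=s^*$.

A generator is therefore a set of dots in the triangle with

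* exactly one dot in each pair of rows $\{s,\bar s\}$, and
* at most one dot in each pair of columns $\{v,\bar v\}$ or $\{v^*,\bar v^*\}$,

taken up to the slides $(s,s)\leftrightarrow(\bar s,\bar s)$ and $(s,s^*)\leftrightarrow(\bar s,\bar s^*)$.

A *rectangle* of a generator is a pair of dots $(s,t),(s',t')$ in some representative such that

$$s<s'\le t'<t\le (s')^* \tag{2}$$

and no dot $(u,v)$ lies *inside*, meaning $s<u<s'$ and $t'<v<t$. Its *result* is the generator obtained by replacing these two dots with $(s,t'),(s',t)$.

By (2), the dot in row $s$ is moving, and a horizontal dot can never lie inside. So the positions of the uninvolved horizontal dots are irrelevant, and we count each rectangle once.

**Lemma 1.** *The differential of a generator $[a_1,a_2]$ is the sum of the results of its rectangles.*

*Proof.* The three possible positions of the columns give the three terms of (1).

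If $t'<t\le n$, the rectangle is by definition a resolution in $da_2$.

If $n<t'<t$, write $t=k^*$ and $t'=l^*$, so that $s<s'\le k<l$. The rectangle replaces the left strands $s\to k,\ s'\to l$ by $s\to l,\ s'\to k$, provided no left strand $u\to v$ has $s<u<s'$ and $k<v<l$. This is a resolution read backwards, that is, a term of $d(a_1^\vee)$.

If $t'\le n<t$, write $t=k^*$, $t'=l$ and $\xi=(s,s')$. Exchanging the columns shortens the left strand $s\to k$ to $s'\to k$ and lengthens the right strand $s'\to l$ to $s\to l$. Call the new generator $[a_1',a_2']$.

The product $a_\xi a_2$ equals $a_2'$ unless it has a double crossing. That happens exactly when some right strand $u\to v$ has $s<u<s'$ and $v>l$, which means that a right dot lies inside. Likewise, $a_\xi a_1'=a_1$ exactly when no left dot lies inside. So these rectangles give terms $[a_\xi a_1',a_2]\mapsto[a_1',a_\xi a_2]$ of the last sum in (1). Every term of that sum arises in this way, because it requires a left strand starting at $s$ and a right strand starting at $s'$. ∎

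## 4. The contraction

The *multiplicity* $\mu_j$ of a generator is the number of its strands, left or right, that cover segment $j$. In particular $\mu_0=\mu_n=0$. The number $\mu_j$ equals the number of strands starting at or below $j$ minus the number ending at or below $j$. It is therefore unchanged when two dots exchange columns, and $M=\bigoplus_\mu M_\mu$ as a complex.

The summand $M_0$ has basis $w_I=[\iota_{I^c},\iota_I]$ and zero differential. We now fix $\mu\ne0$ with $M_\mu\neq0$ and contract $M_\mu$.

**Lemma 2.** *There is a point $x$ such that $\mu_{x-1}=1$ and no generator of $M_\mu$ has a moving dot in row $\bar x$.*

*Proof.* If some multiplicity exceeds $1$, take the least $x$ with $\mu_x\ge2$. At most one strand starts at $x$. Hence $\mu_{x-1}=1$, and every generator has a moving dot in row $x$ and so no dot in row $\bar x$.

Otherwise, by (C), there is a first step $j\mapsto\bar j-1$ of the walk that arrives at a segment of nonzero multiplicity. Take $x=\bar j$. Then $\mu_{x-1}=1$. Also $\mu_{\bar x}=0$, so no moving strand starts at $\bar x$. ∎

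Fix the point $x$ chosen in this proof. Every generator of $M_\mu$ has a *normal* representative, meaning one with a dot $(x,\beta)$ in row $x$. Since $\mu_{x-1}=1$, it also has exactly one dot $(y,\alpha)$ with

$$y<x\le\alpha\le x^*. \tag{3}$$

The distinct integers $\alpha,\beta\in[x,x^*]$ depend only on the generator. Split

$$M_\mu=X\oplus Y,$$

where $X$ is spanned by the generators with $\alpha>\beta$, and $Y$ by those with $\alpha<\beta$.

Replacing $(y,\alpha),(x,\beta)$ by $(y,\beta),(x,\alpha)$ defines an involution $\sigma$ that interchanges $X$ and $Y$. For a generator $w\in X$ these two dots form a rectangle, since a dot inside would be a second solution of (3). Thus $\sigma w$ is a term of $dw$.

For a generator $w\in X$, let $ew$ be the sum of the results of its rectangles with $s'=\bar x$. The next proof shows that there is at most one such rectangle.

**Lemma 3.** *The map $e$ takes $X$ to $Y$ and satisfies $e\sigma e=0$. The component $X\to Y$ of $d$ is $\sigma+e$.*

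*Proof.* Consider a rectangle $(s,t),(s',t')$ of a generator $w\in X$.

*Case 1: $s'=\bar x$.* By Lemma 2, the dot in row $\bar x$ is horizontal both before and after. So the move is

$$(s,\bar x^*),\ (\bar x,\bar x)\ \longmapsto\ (s,\bar x),\ (\bar x,\bar x^*).$$

It changes $\beta$ from its least possible value $x$ to its greatest possible value $x^*$. Hence $ew\in Y$.

The result has a moving dot in column $\bar x$, so its column $x$ is empty. Applying $\sigma$ to a normal representative leaves that column empty. Thus $\sigma ew$ has $\beta\ne x$, and so $e\sigma ew=0$.

In the remaining cases $s'\ne\bar x$. Also $s\ne\bar x$, because the dot in row $s$ is moving. We may therefore work in a normal representative.

*Case 2: $s'<x$.* The rows below $x$ occupy the same set of columns before and after. So $\alpha$ and $\beta$ are unchanged, and the result is in $X$.

*Case 3: $s\ge x$.* Then $\alpha$ is unchanged and $\beta$ does not increase. The result is in $X$.

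*Case 4: $s<x\le s'$.* By (2) and (3), $(s,t)=(y,\alpha)$. If $s'=x$, the result is $\sigma w$. If $s'>x$, then $\beta$ is unchanged and $\alpha$ becomes $t'$. Since $\beta<t$ and the dot $(x,\beta)$ is not inside, we have $\beta<t'$. So the result is in $X$. ∎

Let $h$ be $\sigma$ on $Y$ and zero on $X$. Define

$$\boxed{H=h+heh} \tag{4}$$

on each $M_\mu$ with $\mu\ne0$, and set $H=0$ on $M_0$. Let $\pi:M\to M$ be the projection onto $M_0$.

**Proposition 4.** *The map $H$ is $\mathbf k$-bilinear and satisfies*

$$dH+Hd=1+\pi,\qquad H^2=H\pi=\pi H=0.$$

*Proof.* The two idempotents of a generator record which pairs of columns are occupied, and $h$ and $e$ preserve this information. On $M_\mu$ with $\mu\neq0$, the map $H$ kills $X$ and has image in $X$. It remains to show that $dH+Hd=1$ on $M_\mu$.

For $w\in X$, Lemma 3 gives

$$Hdw=(h+heh)(\sigma+e)w=w+hew+hew+hehew=w.$$

So $dH+Hd$ is the identity on $X$. It commutes with $d$, so it is also the identity on $dX$.

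The same calculation shows that $\sigma+e:X\to Y$ is injective. As $\dim X=\dim Y$, it is surjective. Hence $M_\mu=X+dX$, which finishes the proof. ∎

**Example.** In genus one, $n=4$, $\bar1=3$ and $\bar2=4$. For $\mu_1=\mu_2=\mu_3=1$ we get $x=2$. The generators $u=\{(1,5),(2,2)\}$ and $u'=\{(1,7),(2,4)\}$ lie in $X$. Sliding $(2,2)$ to $(4,4)$ exhibits $eu=\{(1,4),(4,5)\}=\sigma u'$. Thus $du=\sigma u+\sigma u'$ and $du'=\sigma u'$. Formula (4) gives $H\sigma u=u+u'$ and $H\sigma u'=u'$.

## 5. Proof of the theorem

### The bimodule $N$

We use the homological perturbation lemma in the following form (see [LOT14, §8.2]). Suppose that $\pi$ is a $\mathbf k$-bilinear chain projection of a differential $A$-bimodule $M$ onto a subcomplex $M_0$ with zero differential, and that $H$ has the properties in Proposition 4. Then $M_0$ carries a strictly unital $A_\infty$-bimodule structure, homotopy equivalent to $M$, with zero differential and operations

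$$m_{p,1,q}(b_p,\dots,b_1,w,c_1,\dots,c_q)=\sum\pi\,T_{p+q}\,H\,T_{p+q-1}\cdots H\,T_1(w) \tag{5}$$

for $p+q\ge1$. The sum runs over all shuffles $(T_1,\dots,T_{p+q})$ of the left multiplications by $b_1,\dots,b_p$ with the right multiplications by $c_1,\dots,c_q$.

Call this bimodule $N$. Its basis is $\{w_I\}$, so it has rank 1. So do $K\boxtimes N$ and $N\boxtimes K$, whose bases are $\{\kappa_I\otimes w_I\}$ and $\{w_I\otimes\kappa_I\}$.

The box tensor product with $K$ preserves homotopy equivalences [LOT15, §2.3]. The sums involved are finite, because each use of the structure map of $K$ multiplies the output by an element of the nilpotent ideal $A_+$. It therefore suffices to prove that $K\boxtimes M$ and $M\boxtimes K$ are homotopy equivalent to the identity bimodules.

### A Nakayama lemma

Recall that a morphism $f:P\to Q$ of type $DA$ bimodules is a family of $\mathbf k$-bilinear maps

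$$f_j:P\otimes A_+^{\otimes j}\to A\otimes Q,\qquad j\ge0.$$

Composition divides the inputs between the two morphisms and multiplies their outputs. These morphisms form a differential category with mapping cones.

The *reduction* of a bimodule or a morphism is obtained by keeping only the component with no algebra inputs and taking its output modulo $A_+$. Reduction is a differential functor to complexes of $\mathbf k$-bimodules.

**Lemma 5.** *A closed morphism of type $DA$ bimodules whose reduction is a quasi-isomorphism is a homotopy equivalence. The same holds for type $AD$.*

*Proof.* We show that the cone $C$ is contractible. Its reduction is acyclic, and so has a $\mathbf k$-bilinear contraction $\eta$, because $\mathbf k$ is a product of copies of $\mathbb F_2$.

Regard $\eta$ as an endomorphism of $C$ with no algebra inputs. Then $\partial\eta=1+\nu$, where $\nu$ is closed and $\nu_0$ has output in $A_+$. Choose $\ell$ with $A_+^\ell=0$. In each term of $(\nu^r)_j$, at least $r-j$ factors receive no input. Hence $(\nu^r)_j=0$ for $r\ge j+\ell$.

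Thus $\theta=\sum_{r\ge0}\nu^r$ is a well-defined closed morphism, and $\partial(\eta\theta)=(1+\nu)\theta=1$. The type $AD$ case is symmetric. ∎

The bimodules $K\boxtimes M$, $M\boxtimes K$ and $\mathbb I$ have no operations with more than one algebra input. So a map of differential bimodules $A\boxtimes K\boxtimes M\to A$ gives a closed morphism $K\boxtimes M\to\mathbb I$. Similarly, a map of differential bimodules $A\to M\boxtimes K\boxtimes A$ gives a closed morphism $\mathbb I\to M\boxtimes K$. We write down one of each.

### Evaluation

The differential on $A\boxtimes K\boxtimes M$ is

$$\partial(b\otimes\kappa\otimes w)=db\otimes\kappa\otimes w+b\otimes\kappa\otimes dw+\sum_\xi ba_\xi\otimes\kappa\otimes a_\xi w.$$

Define a bimodule map to $A$ by

$$b\otimes\kappa\otimes(\varphi\otimes a)\longmapsto\varphi(1)\,ba.$$

The chord sum above and the chord sum in (1) both map to $\sum_\xi\varphi(a_\xi)\,ba_\xi a$, so they cancel. Since $(d\varphi)(1)=0$, the remaining terms map to $\varphi(1)\,d(ba)$. So this is a chain map.

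Its reduction is the projection $M\to M_0\cong\mathbf k$, which is a quasi-isomorphism by Proposition 4. Lemma 5 gives $K\boxtimes M\simeq{}^A\mathbb I_A$.

### Coevaluation

Evaluating the factor $A^\vee$ identifies $M\boxtimes K\boxtimes A$ with the space of linear maps $F:A\to A\boxtimes K\boxtimes A$ satisfying $F(\iota_{I^c}z)=\iota_IF(z)$ for all $I$. The bimodule structure is $(bFb')(z)=F(zb)b'$. By (1), the differential is

$$(\partial F)(z)=\partial(F(z))+F(dz)+\sum_\xi a_\xi F(a_\xi z).$$

For $c\in A$, put

$$F_c(z)=1\otimes\kappa\otimes zc.$$

Then $c\mapsto F_c$ is a bimodule map, and

$$\partial(F_c(z))=1\otimes\kappa\otimes d(zc)+\sum_\xi a_\xi\otimes\kappa\otimes a_\xi zc.$$

Again the two chord sums cancel, and the Leibniz rule gives $\partial F_c=F_{dc}$.

The reduction of this map sends $\iota_{I^c}$ to $w_I$. It is thus the inclusion $\mathbf k\cong M_0\to M$, a quasi-isomorphism by Proposition 4. Lemma 5 gives $M\boxtimes K\simeq{}_A\mathbb I^A$, and the theorem is proved. ∎

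## 6. Comparison with Zhan's model

This section is not needed for the proof. It checks that (4) is the homotopy defined in [Z1, §3], so that (5) gives the operations of [Z1, Theorem 2].

Suppose first that some multiplicity exceeds $1$. Our $x$ and $y$ are then Zhan's $i$ and $j$. We have $e=0$, because row $\bar x$ is always empty. His three rules are the map $h$ when the two strands are both left, both right, or one of each.

Now suppose that all multiplicities are at most $1$. Our $x$ and $\bar x$ are his $p+1$ and $q$. Since $\mu_x\le1$, a generator of $Y$ has $\alpha=x$ or $\beta=x^*$. His four ordinary rules are the map $h$ in the following situations.

| Rule in [Z1, §3.1] | Position of $\alpha<\beta$ |
|---|---|
| 1 | $\alpha>n$ and $\beta=x^*$ |
| 2 | $\alpha=x$ and $\beta\le n$ |
| 3 | $\alpha\le n$ and $\beta=x^*$ |
| 4 | $\alpha=x$ and $n<\beta<x^*$ |

Since $\mu_{\bar x}=0$, no dot can lie inside the rectangle defining $e$. So $heh$ is nonzero exactly when $\alpha=x$ and a moving left strand ends at $\bar x$. It moves that strand to the right, and moves the right strand $y\to x$ to the left. These are the three special arrows attached to his rules 2 and 4.
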